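\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\RE}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\LO}{\mathcal{S}}

\begin{document}

\title{Solving Hamilton--Jacobi and Eikonal Equations\\ to Second Order in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the deterministic complexity of approximating viscosity solutions of uniformly convex Hamilton--Jacobi equations in fixed dimension. The input is an oracle for a periodic Hamiltonian or Riemannian metric with bounded second derivatives. The goal is to approximate the solution in the maximum norm, including along the kinks where it is not differentiable.

Monotone difference schemes, such as fast marching, are at most first-order accurate, and the known high-order schemes lose their guarantees at kinks. Using convexification, we achieve error $O(h^2)$ per unit of time or distance with constant work per node of a grid of spacing $h$. Accuracy $\eps$ thus costs $O(1/\eps^{(d+1)/2})$ time for the evolution equation in $d$ space dimensions and $O(1/\eps^{d/2})$ for the eikonal equation, the square roots of the classical bounds. We prove lower bounds that match up to constant factors, both in $\eps$ and in the length of the horizon or the size of the domain.
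\end{abstract}

\section{Introduction}

Hamilton--Jacobi equations describe the least cost of reaching a point, and they are solved routinely in optimal control, seismic imaging, optics, and geometry processing. The two standard forms are the \emph{evolution equation}
\begin{equation}\label{e:hj}
  u_t + H(x,\nabla u,t) = 0, \qquad u(\cdot,0) = g,
\end{equation}
where $H$ is convex in its second argument, and the \emph{eikonal equation}
\begin{equation}\label{e:eik}
  \ang{\nabla u, A(x)\nabla u} = 1 \text{ outside } Z, \qquad u = 0 \text{ on } Z,
\end{equation}
whose solution is the Riemannian distance to a set $Z$ of sources. Even for smooth data, the (viscosity) solution has kinks wherever two optimal paths meet. We ask how much work is needed, for fixed $d$, to approximate it everywhere to within $\eps$.

The classical theory concerns monotone schemes on a grid of spacing $h$. Crandall and Lions~\cite{CL84} proved an error bound of $O(\sqrt h)$, and first-order bounds are available under semiconcavity assumptions~\cite{CI84,FF14}. The methods of Tsitsiklis~\cite{Tsi95} and Sethian~\cite{Set96} solve such a discretization of the eikonal equation in nearly linear time. Monotone difference schemes cannot exceed first order~\cite{Obe06}, so they need at least of the order of $1/\eps^{d+1}$ operations for \eqref{e:hj} and $1/\eps^{d}$ for \eqref{e:eik}.

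Many schemes have been designed to do better, including ENO schemes~\cite{OS91}, filtered schemes~\cite{BFS16}, and jet marching~\cite{PC21}. Their high order is proved or observed where the solution is smooth. For nonsmooth solutions there are estimates in $L^1$~\cite{LT01}, and a second-order method for one-dimensional conservation laws~\cite{Luc86}. Semi-Lagrangian schemes admit bounds such as $O(\Delta t^2 + \Delta x^2/\Delta t)$ under further regularity assumptions~\cite{FF14}. This leads to $1/\eps^{(3d+2)/4}$ updates, each of which is a minimization problem.

Two lines of work are closest to ours. The \emph{max-plus methods} of Fleming and McEneaney~\cite{FM00} and Akian \emph{et al.}~\cite{AGL08,AGL23} represent the solution as an envelope of paraboloids (see also~\cite{KV26}). Gaubert \emph{et al.}~\cite{GMQ11} showed that of the order of $1/\eps^{d/2}$ paraboloids are needed. However, propagating the envelope involves a subproblem for each pair of basis functions, or a costly pruning step. \emph{Wavefront construction}~\cite{VIG93} traces rays and inserts new ones where they diverge. It is fast in practice, but we know of no worst-case analysis.

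This leaves a basic question. Is there a method that is provably second-order accurate in the maximum norm, kinks included, and that runs in time linear in the size of the grid? To our knowledge, none was known for variable coefficients in dimension $d \ge 2$. We give one for both equations. It covers the following problems.

\begin{description}
\item[Least Action:] $H(x,p,t) = \|p\|^2/2 + V(x,t)$, where the potential $V$ has bounded first and second derivatives.
\item[Uniformly Convex Hamiltonians:] More generally, $H$ may be any \emph{admissible} Hamiltonian. Roughly, this means that it has bounded second derivatives and is uniformly convex in $p$. The initial function need only be semiconcave, so it may have kinks of its own.
\item[First-Arrival Times:] The matrix $A(x)$ describes an inhomogeneous, possibly anisotropic medium, and $u$ is the travel time from the nearest of $n$ point sources.
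\end{description}

Formal definitions appear in Section~\ref{s:defs}. Below, $1/h$ is a sufficiently large integer, and the hidden constants depend only on $d$ and the admissibility parameter $\Lambda$.

\begin{theorem}[Evolution Equations]\label{t:hj}
Let $H$ be $\Lambda$-admissible and let $g$ be $\Lambda$-semiconcave, both $\ZZ^d$-periodic in $x$. Let $T \ge 1$ be an integer. A deterministic algorithm constructs an approximation $\tilde u$ to the solution of \eqref{e:hj} on $\RE^d \times [0,T]$, and tabulates it on the space-time grid of spacing $h$, with
\[
  \text{Error: } |\tilde u(y,t) - u(y,t)| = O\big((1+t)h^2\big)
  \quad\text{and}\quad
  \text{Time: } O\!\left(\frac{T}{h^{d+1}}\right).
\]
\end{theorem}

\begin{theorem}[Eikonal Equations]\label{t:eik}
Let $d \ge 2$, let $D \ge 1$ be an integer, and let $A$ be a $\Lambda$-admissible metric on the torus $\RE^d/D\ZZ^d$. Let $Z$ consist of $n \ge 1$ points. A deterministic algorithm constructs an approximation $\tilde u$ to the solution of \eqref{e:eik}, and tabulates it on the grid of spacing $h$, with
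\[
  \text{Error: } |\tilde u(y) - u(y)| = O\big((1+u(y))h^2\big)
  \quad\text{and}\quad
  \text{Time: } O\!\left(\frac{D^d + n}{h^{d}}\right).
\]
\end{theorem}

Neither bound can be improved, even if only oracle calls are counted.

\begin{theorem}[Lower Bounds]\label{t:lower}
Consider a deterministic algorithm that makes at most $N$ oracle calls.
\begin{enumerate}
\item[$(i)$] If $N \ge T$, then for $g = 0$ and some $2$-admissible periodic $H$, its maximum error in approximating $u(\cdot,T)$ in \eqref{e:hj} is $\Omega\big(T\,(T/N)^{2/(d+1)}\big)$.
\item[$(ii)$] If $N \ge D^d$, then for one source and some $2$-admissible metric on $\RE^d/D\ZZ^d$, its maximum error in \eqref{e:eik} is $\Omega\big(D\,(D^d/N)^{2/d}\big)$.
\end{enumerate}
\end{theorem}

Hence, for small $\eps$, the deterministic complexity of accuracy $\eps$ is $\Theta(T(T/\eps)^{(d+1)/2})$ for \eqref{e:hj}. For \eqref{e:eik} with $n = O(D^d)$ sources it is $\Theta(D^d(D/\eps)^{d/2})$.

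These results concern periodic domains without obstacles. We do not treat boundaries, nonconvex Hamiltonians, or lower bounds for randomized algorithms. Our constants are large, and we make no claim about practical performance.

\subsection{Methods}

Our starting point is the \emph{convexification} technique that Abdelkader, Arya, da Fonseca, and Mount~\cite{AAFM} developed for nearest-neighbor searching. They add one concave quadratic to all the members of a family of smooth distance functions. This makes the lower envelope concave, and convex approximation then describes it to within $\eps$ using $O(1/\eps^{d/2})$ pieces.

The solution of \eqref{e:hj} is also a lower envelope, with one function for each path. It is classical that subtracting a quadratic makes it concave~\cite{CS04}. The difficulty is that this envelope is implicit and changes with time. We maintain a convexified approximation to it at constant cost per piece per step.

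Each piece is a paraboloid carried along a numerically traced ray, a min-plus analogue of Heller's frozen Gaussians~\cite{Hel81}. Every such paraboloid stays above the solution, up to $O(h^2)$, even after its ray has ceased to be optimal. Tracing a fixed family of rays would give constants that grow exponentially with $T$, because rays diverge. So once per unit of time we \emph{thin} the family and then \emph{refine} it. Thinning is a form of Dudley's construction~\cite{Dud74} that needs only one pass over the rays and never computes their envelope. Refinement replaces each survivor by a constant number of rays. It resets the constants of the analysis, so that errors add up rather than multiply.

Section~\ref{s:prelim} introduces rays and their two basic properties. Section~\ref{s:convex} develops thinning and refinement. Theorems~\ref{t:hj} and~\ref{t:eik} are proved in Sections~\ref{s:hj} and~\ref{s:eik}, respectively. Section~\ref{s:deferred} contains the remaining proofs, including that of Theorem~\ref{t:lower}.

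\section{Preliminaries}\label{s:prelim}

We begin with our assumptions, the variational description of the solution, and the numerical objects that we use to approximate it.

\subsection{Definitions and Notation}\label{s:defs}

We write $\|\cdot\|$ for the Euclidean and spectral norms, and $H_x, H_p, H_t$ for partial derivatives. Let $\Lambda \ge 1$. A $C^2$ function $H(x,p,t)$ on $\RE^d\times\RE^d\times\RE$ is \emph{$\Lambda$-admissible} if everywhere
\[
  \|\nabla^2 H\| \le \Lambda, \qquad H_{pp} \succeq I/\Lambda, \qquad \|\nabla H(x,0,t)\| \le \Lambda,
\]
where $\nabla$ refers to all $2d+1$ variables. It follows that $\|\nabla H\| \le \Lambda(1+\|p\|)$.

A function $g$ is \emph{$\Lambda$-semiconcave} if $g(x) - \Lambda\|x\|^2/2$ is concave. Each $x$ then has a \emph{supergradient} $p$, which satisfies $g(y) \le g(x) + \ang{p,y-x} + \Lambda\|y-x\|^2/2$ for all $y$. A $C^2$ field $A(x)$ of symmetric matrices is a \emph{$\Lambda$-admissible metric} if $I/\Lambda \preceq A \preceq \Lambda I$ and the first and second partial derivatives of its entries have absolute value at most $\Lambda$.

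We use the real RAM with square roots and the floor function. An oracle call returns the value and first derivatives of $H$ or $A$ at one point, or the value and a supergradient of $g$. Periodic objects are regarded as living in $\RE^d$, and the algorithms store one representative of each. A \emph{constant} depends only on $d$ and $\Lambda$, and $h$ is always smaller than a suitable constant.

\subsection{Lower Envelopes and Characteristics}

Let $L(x,\xi,t) = \max_p\, (\ang{p,\xi} - H(x,p,t))$ be the Lagrangian. For a continuous function $f$ that is bounded below, define
\[
  \LO_{t_0,t_1} f(y) = \inf_{\gamma(t_1) = y} \Big( f(\gamma(t_0)) + \int_{t_0}^{t_1} L(\gamma,\dot\gamma,t)\,dt \Big),
\]
where $\gamma$ ranges over absolutely continuous paths. A \emph{characteristic} is a solution $(x,p,a)$ of
\[
  \dot x = H_p, \qquad \dot p = -H_x, \qquad \dot a = \ang{p,\dot x} - H.
\]
Along a characteristic, $\dot a = L(x,\dot x,t)$. We use the following standard facts (see~\cite[Chapter~6]{CS04}).

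\begin{description}
\item[(F1)] The operators $\LO$ are monotone, commute with the addition of constants, and satisfy $\LO_{t_1,t_2}\LO_{t_0,t_1} = \LO_{t_0,t_2}$. In particular, they do not increase distances in the maximum norm. The viscosity solution of \eqref{e:hj} is $u(\cdot,t) = \LO_{0,t}\,g$.
\item[(F2)] The infimum is attained, and every minimizing path is the $x$-component of a characteristic. If the path starts at $y'$, and a $C^1$ function $\phi \ge f$ has $\phi(y') = f(y')$, then the initial momentum is $p = \nabla\phi(y')$.
\end{description}

\subsection{Particles and Rays}

A \emph{particle} is a triple $\omega = (x,p,a)$, consisting of a position, a momentum, and a value. Its \emph{paraboloid of curvature $\kappa \ge 0$} is
\[
  \phi^\kappa_\omega(y) = a + \ang{p,y-x} + \frac{\kappa}{2}\|y-x\|^2 .
\]
We fix $K = 200\Lambda^2$. We say that $\omega$ is \emph{$c$-close} to $\omega^* = (x^*,p^*,a^*)$ if
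\[
  \|x-x^*\| + \|p-p^*\| \le ch \qquad\text{and}\qquad |\phi^0_\omega(x^*) - a^*| \le ch^2 .
\]
In this case $\phi^K_\omega(x^*) \le a^* + (c + Kc^2/2)h^2$.

A \emph{ray} is a path of particles computed in steps of duration $h$. A step that starts from $(x,p,a)$ at time $t$ evaluates $H$ and $\nabla H$ once, at $(x,p,t)$. Its state at time $t+s$, for $0 \le s \le h$, is
\begin{equation}\label{e:step}
  \Big( x + sH_p,\;\; p - sH_x,\;\; a + s(\ang{p,H_p} - H) - \frac{s^2}{2}(\ang{H_x,H_p} + H_t) \Big).
\end{equation}
This is Euler's method with a correction to the value. Positions and momenta are only first-order accurate, but the next two lemmas show that paraboloids are second-order accurate. In both, $\omega(s)$ for $0 \le s \le 3$ is a ray launched at time $t_0$ with momentum of norm at most $P$. The proofs are in Section~\ref{s:rays}.

\begin{lemma}[Barrier]\label{l:barrier}
Let $0 < \sigma \le 1$ and $\kappa(s) = K/(\sigma + 4s)$. Then, everywhere in $\RE^d$,
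\[
  \LO_{t_0,t_0+s}\,\phi^{\kappa(0)}_{\omega(0)} \le \phi^{\kappa(s)}_{\omega(s)} + Ch^2,
\]
where $C$ depends only on $\Lambda$ and $P$.
\end{lemma}

\begin{lemma}[Shadowing]\label{l:shadow}
Let $\omega^*(s)$ be a characteristic starting at time $t_0$, and let $\omega(0)$ be $c$-close to $\omega^*(0)$. There is a $c'$, depending only on $c$, $\Lambda$ and $P$, such that:
\begin{enumerate}
\item[$(i)$] $\omega(s)$ is $c'$-close to $\omega^*(s)$ for all $s \in [0,3]$.
\item[$(ii)$] If $H$ vanishes along $\omega^*$, then $\omega(s')$ is $c'$-close to $\omega^*(s)$ whenever $s,s' \in [0,3]$ and $|s-s'| \le h$.
\end{enumerate}
\end{lemma}

\section{Convexification}\label{s:convex}

Consider a set $X$ of particles in $\RE^m$ and a curvature $\kappa > 0$. Subtracting the common function $\kappa\|y\|^2/2$ makes every $\phi^\kappa_\omega$ affine, so their lower envelope becomes a concave polyhedral function. The slope of the piece belonging to $\omega$ is $-\kappa z_\omega$, where $z_\omega = x - p/\kappa$ is the \emph{apex} of its paraboloid.

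We approximate this concave function by keeping one piece for each approximate slope.\footnote{The apex plays the part of the point on the enclosing sphere in Dudley's construction~\cite{Dud74}. It is also Minty's parameter~\cite{Min62} for the graph of the gradient.} Partition $\RE^m$ into grid cubes of side $h$. If $z_\omega$ lies in the cube with center $q$, define the \emph{height} of $\omega$ to be $b_\omega = a - \kappa\|x-q\|^2/2$. To \emph{thin} $X$ with curvature $\kappa$ means to retain, for each cube, one particle of least height among those whose apexes it contains. This takes constant time per particle and per cube.

Rounding a slope by $h$ would normally cause an error of order $h$. The error is of order $h^2$ if the particles remain upper bounds when their curvature is halved.

\begin{lemma}[Thinning]\label{l:thin}
Let $y \in \RE^m$ and $v \in \RE$. Suppose that $\phi^{\kappa/2}_\omega(y) \ge v - \mu h^2$ for all $\omega \in X$, and that $\phi^\kappa_\omega(y) \le v + \mu h^2$ for some $\omega \in X$. Then some retained particle $\omega'$ has $\phi^\kappa_{\omega'}(y) \le v + \mu' h^2$, where $\mu' \ge \mu$ depends only on $\mu$, $\kappa$ and $m$.
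\end{lemma}

\begin{proof}
Let $\omega$ satisfy the second hypothesis. Let $q$ be the center of the cube containing its apex, and let $\omega'$ be the particle retained there. Let $r$ and $r'$ be the distances from $y$ to their positions. The first hypothesis says that
\begin{equation}\label{e:gap}
  \phi^\kappa_\omega(y) \ge v - \mu h^2 + \frac{\kappa r^2}{4}
  \qquad\text{and}\qquad
  \phi^\kappa_{\omega'}(y) \ge v - \mu h^2 + \frac{\kappa r'^2}{4}.
\end{equation}
In particular, $r \le \sqrt{8\mu/\kappa}\,h$. Comparing gradients, and values at the position $x$ of $\omega$, shows that
\[
  \phi^\kappa_\omega(y) = b_\omega + \frac{\kappa}{2}\|y-q\|^2 + \kappa\ang{q - z_\omega,\, y-x},
\]
and the same identity holds for $\omega'$. Both apexes are within $\sqrt m\,h$ of $q$, and $b_{\omega'} \le b_\omega$. Therefore
\[
  \phi^\kappa_{\omega'}(y) \le \phi^\kappa_\omega(y) + \kappa\sqrt m\,h\,(r+r') \le v + \mu h^2 + \kappa\sqrt m\,h\,(r+r').
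\]
Together with \eqref{e:gap}, this gives $\kappa r'^2/4 \le 2\mu h^2 + \kappa\sqrt m\,h(r+r')$, so $r' = O(h)$. Substituting into the last display completes the proof.
\end{proof}

\subsection{A Short Example}

Take the cone $v(y) = -\|y\|$ in the plane, which arises when rays focus at the origin. Its tangent particles are $(r\theta,-\theta,-r)$, for $r > 0$ and unit vectors $\theta$. Particles of every momentum $-\theta$ occur arbitrarily near the origin. A grid method would keep only $O(1)$ of those within distance $h$ of it. Their apexes $(r + 1/\kappa)\theta$, however, are spread around a circle of radius about $1/\kappa$, and they occupy $\Theta(1/h)$ cubes. Thinning therefore puts extra particles at the kink, without having to detect it. The total over a bounded region is still $O(1/h^2)$.

\subsection{Clouds and Refinement}

A particle $\omega$ is \emph{$\mu$-valid} for a function $v$ if $\phi^{K/2}_\omega \ge v - \mu h^2$ on $\RE^d$. It \emph{$\mu$-serves} the point $y$ if $\phi^K_\omega(y) \le v(y) + \mu h^2$. If both hold, then as in \eqref{e:gap},
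\begin{equation}\label{e:near}
  \|y - x\| \le \sqrt{8\mu/K}\,h .
\end{equation}
A set $X$ is a \emph{$\mu$-cloud} for $v$ if all its particles are $\mu$-valid and every point is $\mu$-served by one of them. Its envelope $W = \min_{\omega\in X}\phi^K_\omega$ then satisfies $|W - v| \le \mu h^2$, and any particle that attains $W(y)$ also $\mu$-serves $y$.

Tracing and thinning both increase $\mu$. Refinement undoes this. Given a radius $R$, the \emph{children} of $\omega$ are the particles
\[
  \big(q,\ \nabla\phi^K_\omega(q),\ \phi^K_\omega(q)\big), \qquad q \in h\ZZ^d,\quad \|q-x\| \le Rh .
\]
Each child has the same paraboloid of curvature $K$ as its parent. It is essential that the constant in the next lemma does not depend on $R$.

\begin{lemma}[Refinement]\label{l:refine}
Let $W = \min_{\omega\in X}\phi^K_\omega$, and let $\gamma$ be a minimizing path for $\LO_{t_0,t_1}W(y)$ that starts at $y'$. Let $\omega^*$ be its characteristic, with initial value $W(y')$. Suppose that $\omega \in X$ attains $W(y')$ and that $\|y'-x\| \le (R-\sqrt d)h$. Then some child of $\omega$ is $c_0$-close to the initial state of $\omega^*$, where $c_0 = (1+K)d$.
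\end{lemma}

\begin{proof}
By (F2), the initial state is $(y',\nabla\phi^K_\omega(y'),\phi^K_\omega(y'))$. The grid point $q$ nearest to $y'$ has $\|q-y'\| \le \sqrt d\,h$, so it carries a child. The two momenta differ by $K(q-y')$. At $y'$, the child's affine function differs from $\phi^K_\omega(y')$ by $K\|q-y'\|^2/2$.
\end{proof}

\section{Solving Evolution Equations}\label{s:hj}

We now prove Theorem~\ref{t:hj}. All sets of particles in this section are $\ZZ^d$-periodic, and their sizes are counted modulo $\ZZ^d$. The following lemma, proved in Section~\ref{s:init}, supplies the first cloud.

\begin{lemma}\label{l:init}
For some constant $\mu_0$, a $\mu_0$-cloud for $g$ of size $h^{-d}$ can be computed in time $O(h^{-d}\log(1/h))$.
\end{lemma}

\subsection{The Algorithm}

We choose constants in the following order. Let $P = K\sqrt d + 1$. Let $C$ be given by Lemma~\ref{l:barrier}, and let $c'$ be given by Lemma~\ref{l:shadow} for $c = c_0$. Set $\mu = \max(\mu_0,\, C,\, c' + Kc'^2/2)$. Let $\mu'$ be given by Lemma~\ref{l:thin} for $\mu$, $\kappa = K$ and $m = d$. Finally, set
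\begin{equation}\label{e:R}
  R = \mu + \sqrt{8\mu'/K} + \sqrt d .
\end{equation}

Let $Y_0$ be the cloud of Lemma~\ref{l:init}. Phase $k$, for $k = 0,\ldots,T-1$, has three steps.
\begin{enumerate}
\item Discard the particles of $Y_k$ with $\|p\| > K\sqrt d$, and thin the others with curvature $K$. Call the result $X_k$.
\item At time $k$, launch a ray from every child of every particle of $X_k$, and trace it until time $k+1$.
\item Let $Y_{k+1}$ be the set of final states of these rays.
\end{enumerate}
For $t \in [k,k+1)$, and also for $t = T$ in the last phase, let $\tilde u(y,t)$ be the minimum of $\phi^K_\omega(y)$ over the states $\omega$ at time $t$ of those rays of phase $k$ that are then within distance $Rh$ of $y$.

\subsection{Analysis}

We compare each phase with the exact evolution of the envelope from which it starts. Let $W_k = \min_{\omega\in X_k}\phi^K_\omega$, and define $v_0 = g$ and $v_{k+1} = \LO_{k,k+1}W_k$. These functions are periodic.

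\begin{lemma}\label{l:phase}
If $Y_k$ is a $\mu$-cloud for $v_k$, then:
\begin{enumerate}
\item[$(i)$] $X_k$ is a $\mu'$-cloud for $v_k$.
\item[$(ii)$] $|\tilde u(\cdot,t) - \LO_{k,t}W_k| \le \mu h^2$ at every time $t$ of phase $k$.
\item[$(iii)$] $Y_{k+1}$ is a $\mu$-cloud for $v_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\omega \in Y_k$ $\mu$-serves $y$, and write $\phi = \phi^K_\omega$. For each coordinate vector $e_i$, validity and periodicity give
\[
  \phi(y) \pm \partial_i\phi(y) + K/2 = \phi(y \pm e_i) \ge v_k(y) - \mu h^2 \ge \phi(y) - 2\mu h^2 .
\]
So $|\partial_i\phi(y)| \le K/2 + 2\mu h^2$. By \eqref{e:near}, $p = \nabla\phi(y) - K(y-x)$ has norm at most $K\sqrt d/2 + O(h) \le K\sqrt d$. Thus $\omega$ is not discarded. Applying Lemma~\ref{l:thin} at each $y$, with $v = v_k(y)$, proves (i).

Every child has momentum at most $K\sqrt d + KRh \le P$, and its paraboloid of curvature $K$ lies above $W_k$. By monotonicity and Lemma~\ref{l:barrier} with $\sigma = 1$, every ray of the phase satisfies
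\begin{equation}\label{e:valid}
  \phi^{K/(1+4s)}_{\omega(s)} \ge \LO_{k,k+s}W_k - \mu h^2 \qquad (0 \le s \le 1).
\end{equation}

Next fix $y$ and $s$, and take a minimizing path for $\LO_{k,k+s}W_k(y)$. (For $s = 0$, take the single point $y$.) Let $y'$ be its starting point. By (i), a particle of $X_k$ that attains $W_k(y')$ also $\mu'$-serves $y'$. By \eqref{e:near} and \eqref{e:R}, Lemma~\ref{l:refine} applies. By Lemma~\ref{l:shadow}(i), some ray is $c'$-close at time $k+s$ to a particle with position $y$ and value $\LO_{k,k+s}W_k(y)$. This ray is within distance $c'h \le Rh$ of $y$, and
\begin{equation}\label{e:serve}
  \phi^K_{\omega(s)}(y) \le \LO_{k,k+s}W_k(y) + \mu h^2 .
\end{equation}
Since $\phi^\kappa_\omega$ increases with $\kappa$, \eqref{e:valid} and \eqref{e:serve} give (ii). For $s = 1$ they give (iii), because $K/5 \le K/2$.
\end{proof}

By induction, the lemma applies to every phase, and so $|W_k - v_k| \le \mu' h^2$ for all $k$. By (F1), it follows that $|W_k - u(\cdot,k)| \le (k+1)\mu' h^2$. By (F1) and part (ii), the error of $\tilde u$ in phase $k$ is at most $(k+2)\mu' h^2$.

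Each $X_k$ has at most $h^{-d}$ particles, one per cube of the torus. Each particle has $O(R^d) = O(1)$ children, and each ray takes $1/h$ steps. To tabulate $\tilde u$, every ray updates after each step the $O(1)$ grid nodes within distance $Rh$ of it. The total time is $O(T/h^{d+1})$, which proves Theorem~\ref{t:hj}.

\section{Solving Eikonal Equations}\label{s:eik}

For \eqref{e:eik} we can afford only $O(1/h^{d-1})$ rays per unit volume. We therefore keep particles only along a level set of the solution, and convexify that level set. Throughout this section, all objects are $D\ZZ^d$-periodic.

\subsection{Admissibility for Riemannian Metrics}

The length of a path is $\int \ang{\dot\gamma, A^{-1}\dot\gamma}^{1/2}$. Let $\rho$ be the resulting distance on $\RE^d$, so that $u(y) = \min_{z\in Z}\rho(z,y)$. This distance is within a factor of $\sqrt\Lambda$ of the Euclidean one. Call $f$ \emph{short} if $|f(x)-f(y)| \le \rho(x,y)$ for all $x,y$.

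Let $P_1 = 2\sqrt\Lambda$. Choose a smooth cutoff $\chi(p)$ that equals $1$ for $\|p\| \le P_1+1$ and $0$ for $\|p\| \ge P_1+2$. Choose a convex $C^2$ function $\theta(p)$ with bounded Hessian that vanishes for $\|p\| \le P_1$ and has $\nabla^2\theta \succeq I$ for $\|p\| \ge P_1+1$. For a large enough constant $M$,
\[
  H(x,p) = \tfrac12\chi(p)\ang{p,A(x)p} + M\theta(p) - \tfrac12
\]
is $\Lambda'$-admissible for some constant $\Lambda'$. We use this Hamiltonian, with $K = 200\Lambda'^2$ and $P = P_1+1$. We write $\LO_s$ for $\LO_{0,s}$.

A momentum is a \emph{unit momentum} at $x$ if $\ang{p,A(x)p} = 1$. Its norm then lies in $[1/\sqrt\Lambda,\sqrt\Lambda]$, and near it $H = (\ang{p,Ap}-1)/2$. Hence unit-speed geodesics are characteristics with unit momentum, $H = 0$, and $\dot a = 1$. Restricting the maximum that defines $L$ to unit momenta gives $L(x,\xi) \ge \ang{\xi,A^{-1}\xi}^{1/2}$. So the action of a path is at least its length, and
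\begin{equation}\label{e:short}
  f \le \LO_s f \qquad\text{for every short periodic } f \text{ and every } s \ge 0 .
\end{equation}

\subsection{Thinning a Front}

Given a constant $\mu$ and a level $\ell$, call a particle a \emph{candidate} if
\[
  |a-\ell| \le 3\sqrt\Lambda\,\mu h \qquad\text{and}\qquad 1/P_1 \le \|p\| \le P_1 .
\]
Any particle that is $\mu$-close to some $(y,p^*,\ell)$, with $p^*$ a unit momentum at $y$, is a candidate.

\begin{lemma}[Thinning a Front]\label{l:front}
For every constant $\mu$ there are constants $\beta_0 > 0$ and $\mu' \ge \mu$ with the following property. Let $Y$ be a set of candidates that are $\mu$-valid for a function $v$ and have positions in a cube of side at most $\beta_0$. In time $O(|Y| + h^{1-d})$, and without access to $v$, we can retain $O(h^{1-d})$ of them so that the following holds. If $v(y) = \ell$ and some member of $Y$ is $\mu$-close to a particle with position $y$ and value $\ell$, then some retained particle $\mu'$-serves $y$.
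\end{lemma}

\begin{proof}
Divide $Y$ into $2d$ classes, according to the coordinate of $p$ of largest absolute value and its sign. We treat each class separately. By symmetry, consider the class in which $p_d \ge \|p\|/\sqrt d$. Write $y = (\bar y,y_d)$, and associate with $\omega$ the particle
\[
  \bar\omega = \Big(\bar x,\ \frac{\bar p}{p_d},\ \frac{a-\ell}{p_d} - x_d\Big)
\]
in $\RE^{d-1}$. We thin these particles with a curvature $\bar K$ to be chosen below. Their apexes lie in a region of constant diameter, so $O(h^{1-d})$ are retained.

Let $y$ be as in the statement, with its $\mu$-close particle in this class. For any $\omega$ in the class, put
\[
  r = \|\bar y - \bar x\| \qquad\text{and}\qquad \lambda = \frac{\phi^0_\omega(y) - \ell}{p_d} = y_d + \phi^0_{\bar\omega}(\bar y).
\]
Solving the last equation for $y_d - x_d$ shows that
\begin{equation}\label{e:lam}
  \|y-x\| = O(|\lambda| + r + h).
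\end{equation}
Validity at $y$ says that $p_d\lambda + K\|y-x\|^2/4 \ge -\mu h^2$. By \eqref{e:lam}, $\lambda \ge -C_1(\lambda^2 + r^2 + h^2)$ for a constant $C_1$ that does not depend on $\beta_0$. Since $y$ is within $\mu h$ of the cube, $|\lambda| = O(\beta_0 + h)$. Choose $\beta_0$ so that $C_1|\lambda| \le 1/2$. Then
\begin{equation}\label{e:lam2}
  \lambda \ge -2C_1(r^2 + h^2).
\end{equation}

Set $\bar K = 8C_1$. By \eqref{e:lam2}, $\phi^{\bar K/2}_{\bar\omega}(\bar y) \ge -y_d - 2C_1h^2$ throughout the class. The $\mu$-close particle has $r = O(h)$ and $|\lambda| = O(h^2)$, so it satisfies $\phi^{\bar K}_{\bar\omega}(\bar y) \le -y_d + O(h^2)$. We apply Lemma~\ref{l:thin} at $\bar y$, with the value $-y_d$. It yields a retained particle with $\lambda + 4C_1r^2 \le O(h^2)$. By \eqref{e:lam2}, this particle has $r = O(h)$ and $|\lambda| = O(h^2)$. By \eqref{e:lam}, it has $\|y-x\| = O(h)$. Hence
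\[
  \phi^K_\omega(y) = \ell + p_d\lambda + \frac K2\|y-x\|^2 \le \ell + O(h^2). \qedhere
\]
\end{proof}

\subsection{The Algorithm and Its Analysis}

Let $\mu$ be a constant that is sufficiently large in terms of the constants in Lemmas~\ref{l:barrier}, \ref{l:shadow} and~\ref{l:refine}. Take $\beta_0$ and $\mu'$ from Lemma~\ref{l:front}, and define $R$ by \eqref{e:R}. Tile the torus by $O(D^d)$ cubes of a constant side $\beta \le \min(\beta_0, 1/(4\sqrt{d\Lambda}))$, where $1/\beta$ is an integer. We call these \emph{boxes}. Initially all boxes are \emph{fresh}.

Every ray is traced for $3$ units of time. Its \emph{recorded states} are those at the ends of steps with elapsed time in $[1/2,3]$. In phase $0$ we launch $O(h^{1-d})$ rays from each source $z$. They have value $0$, and their momenta form an $h$-net of the unit momenta at $z$. We pass from phase $k$ to phase $k+1$ as follows.
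\begin{enumerate}
\item Collect the recorded states of phase $k$ that are candidates for the level $\ell = k+1$ and lie in fresh boxes.
\item Apply Lemma~\ref{l:front} in each box that contains such a state. These boxes cease to be fresh. Let $X$ be the set of all retained particles.
\item If $X$ is empty, stop. Otherwise, launch the rays of phase $k+1$ from the children of $X$.
\end{enumerate}

As before, the analysis uses a reference function for each phase.

\begin{lemma}\label{l:inv}
There are short periodic functions $v_0 = u, v_1, \ldots$, one for each phase, such that $|v_{k+1}-v_k| \le \mu' h^2$ and the following hold.
\begin{enumerate}
\item[$(i)$] Every recorded state of phase $k$ is $\mu$-valid for $v_k$.
\item[$(ii)$] If $k+3/4 \le v_k(y) \le k+2$, then some recorded state of phase $k$ is $\mu$-close to $(y,p^*,v_k(y))$ for a unit momentum $p^*$.
\item[$(iii)$] If $v_k(y) \ge k+1$, then $v_k(y) = k+1+\rho(y'',y)$ for some $y''$ with $v_k(y'') = k+1$.
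\end{enumerate}
If phase $k$ is the last one, then $v_k < k+1$ everywhere.
\end{lemma}

\begin{proof}
First let $k = 0$. Let $\omega$ be the initial state of a ray from $z$, and take $\sigma = h^2$. With $r = \|y-z\|$ we have
\[
  u(y) - \phi^{K/\sigma}_\omega(y) \le 2\sqrt\Lambda\,r - \frac{Kr^2}{2\sigma} \le \frac{2\Lambda h^2}{K}.
\]
Claim (i) follows from \eqref{e:short}, monotonicity, and Lemma~\ref{l:barrier}, since $\kappa(s) \le K/2$ for $s \ge 1/2$. For (ii) and (iii), take a shortest geodesic from $Z$ to $y$. Some ray starts $1$-close to it, so Lemma~\ref{l:shadow}(ii) gives (ii). The point at distance $1$ along it gives (iii).

Now assume the claims up to phase $k$, and let $\ell = k+1$. We first show that every $y$ with $v_k(y) = \ell$ is $\mu'$-served by $X$. By (ii), there is a candidate $\mu$-close to a particle with position $y$ and value $\ell$. By Lemma~\ref{l:front}, it suffices to check that its box is fresh. Otherwise the box contained a candidate of a phase $j < k$, with position $x$ say. By (i), $v_j(x) \le j+1+O(h)$. Therefore
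\[
  v_k(x) \le j+1+O(h)+(k-j)\mu' h^2 \le k + 1/4 .
\]
But $\rho(x,y) \le 1/4 + O(h) \le 1/2$, which contradicts $v_k(y) = k+1$. In particular, if $X$ is empty, then $v_k$ never equals $\ell$, and by (iii) it is less than $\ell$ everywhere.

Suppose that $X$ is not empty. Define
\[
  W = \min_{\omega\in X}\phi^K_\omega, \qquad
  w(y) = \min_{y'}\big(W(y') + \rho(y',y)\big), \qquad
  v_{k+1} = \min(w,\ v_k + \mu' h^2).
\]
Both $w$ and $v_{k+1}$ are short. Since $W \ge v_k - \mu' h^2$ and $v_k$ is short, $w \ge v_k - \mu' h^2$. Hence $|v_{k+1}-v_k| \le \mu' h^2$. If $v_k(y) \ge \ell$, then the point $y''$ of (iii) is $\mu'$-served, and so $w(y) \le v_k(y) + \mu' h^2$. Thus $v_{k+1} = w$ wherever $v_{k+1} \ge \ell + 3/4$.

We verify (i) for phase $k+1$. Every child has momentum at most $P_1 + KRh \le P$, and its paraboloid of curvature $K$ lies above $W \ge v_{k+1}$. The claim follows from \eqref{e:short}, monotonicity, and Lemma~\ref{l:barrier} with $\sigma = 1$.

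For (ii) and (iii), suppose that $v_{k+1}(y) \ge \ell + 3/4$. Let $y'$ attain $w(y)$, let $\omega \in X$ attain $W(y')$, and let $s = \rho(y',y)$. Then
\[
  \phi^K_\omega(y') = w(y) - s \le v_k(y) + \mu' h^2 - s \le v_k(y') + \mu' h^2 .
\]
So $\omega$ $\mu'$-serves $y'$, and \eqref{e:near} gives $\|y'-x\| \le \sqrt{8\mu'/K}\,h$. Since $\omega$ is a candidate, $W(y') = \ell + O(h)$. Therefore $s = v_{k+1}(y) - \ell + O(h) > 0$.

Let $\gamma$ be a shortest unit-speed geodesic from $y'$ to $y$. Its action is $s$, and action is never less than length. So $\gamma$ is a minimizing path for $\LO_sW(y) = w(y)$. By Lemma~\ref{l:refine}, some child of $\omega$ is $c_0$-close to its initial state. If $v_{k+1}(y) \le \ell+2$, then $1/2 + h \le s \le 3-h$, and Lemma~\ref{l:shadow}(ii) provides the recorded state required in (ii). The closeness constant depends only on $c_0$, $\Lambda'$ and $P$, so it is at most $\mu$.

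Finally, $v_{k+1}(\gamma(\tau)) = W(y') + \tau$ for $0 \le \tau \le s$. Indeed, the definition of $w$ gives one inequality, and the shortness of $v_{k+1}$, applied from $y$, gives the other. If $v_{k+1}(y) \ge \ell+1$, then $\gamma$ passes through the level $\ell+1$, which gives (iii).
\end{proof}

We define $\tilde u(y)$ to be the least of a collection of \emph{bids}. A recorded state $\omega$ of phase $k$ bids $\phi^K_\omega(y)$ at each $y$ within distance $Rh$ of it, provided that this value is at least $k$. By Lemma~\ref{l:inv}(i), such a bid is at least
\[
  \max\big(k,\ u(y) - (k+1)\mu' h^2\big) \ge u(y) - (1+u(y))\mu' h^2 .
\]

Conversely, suppose that $u(y) \ge 3/4$. The quantity $v_k(y) - k$ starts at $u(y)$. It decreases by between $3/4$ and $5/4$ in each phase, and it is less than $1$ in the last phase. So the first $k$ for which it is at most $2$ satisfies $v_k(y) - k \ge 3/4$ and $k \le 4u(y)/3$. By Lemma~\ref{l:inv}(i) and (ii), $y$ receives in this phase a bid of at most $v_k(y) + O(h^2) \le u(y) + O((1+u(y))h^2)$.

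It remains to treat points near the sources. For $j \ge 1$, the metric $A(2^{-j}x)$ is again $\Lambda$-admissible, and its distance from $2^jZ$ is $2^ju(2^{-j}x)$. We run phase $0$ alone on this problem, with step $h_j = 2^{j/2}h$, and scale its bids back. (Phase $0$ does not need $1/h_j$ to be an integer.) We do this as long as $h_j$ is below the constant required by the analysis of phase $0$, that is, until $2^{-j} = O(h^2)$.

The scaled bids are at least $u - 2^{-j}\mu h_j^2 = u - \mu h^2$. Every $y$ with $3/4 \le 2^ju(y) \le 2$ receives one that is at most $u(y) + O(h^2)$. The points not yet covered have $u(y) = O(h^2)$. For their sake, each source $z$ bids $\sqrt\Lambda\,\|y-z\|$ at the points within distance $h$ of it. This bid is never below $u(y)$, and at the uncovered points the nearest source bids $O(h^2)$. This proves the error bound.

Phase $0$ and its rescaled copies take $O(n\sum_{j\ge0}h_j^{-d}) = O(n/h^d)$ steps. Each box is used in at most one phase, and it gives rise to $O(h^{1-d})$ rays of $O(1/h)$ steps each. Every recorded state bids at $O(1)$ grid nodes. The total time is $O((D^d+n)/h^d)$, which proves Theorem~\ref{t:eik}.

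\section{Deferred Technical Details}\label{s:deferred}

We now supply the proofs that were postponed above.

\subsection{On Rays}\label{s:rays}

Each step multiplies $1+\|p\|$ by at most $1+\Lambda h$. So during $3$ units of time, $p$ and $\nabla H$ remain bounded in terms of $\Lambda$ and $P$. We claim that, with $H$ and its derivatives evaluated at the current state and time,
\begin{equation}\label{e:res}
  \|\dot x - H_p\| + \|\dot p + H_x\| = O(h)
  \qquad\text{and}\qquad
  |\dot a - \ang{p,\dot x} + H| = O(h^2).
\end{equation}
Use a superscript $0$ for values at the start of a step. During the step, $(x,p,t)$ moves a distance $O(h)$ with velocity $(H^0_p,-H^0_x,1)$, which gives the first bound. The terms $\ang{H_x^0,H_p^0}$ cancel in the Taylor expansion of $H$ along this segment, leaving $H = H^0 + sH_t^0 + O(h^2)$. Differentiating \eqref{e:step} gives $\dot a = \ang{p,\dot x} - H^0 - sH^0_t$, and the second bound follows.

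\begin{proof}[Proof of Lemma~\ref{l:barrier}]
Let $\phi(y,s) = \phi^{\kappa(s)}_{\omega(s)}(y)$ and $\delta = y - x(s)$. Then $\nabla\phi = p + \kappa\delta$. Since $\dot\kappa = -4\kappa^2/K$,
\[
  \partial_s\phi = \dot a - \ang{p,\dot x} + \ang{\dot p,\delta} - \kappa\ang{\dot x,\delta} - \frac{2\kappa^2}{K}\|\delta\|^2 .
\]
By Taylor's theorem and admissibility,
\[
  H(y,p+\kappa\delta,t_0+s) \ge H + \ang{H_x,\delta} + \kappa\ang{H_p,\delta} + \Big(\frac{\kappa^2}{2\Lambda} - \Lambda\kappa - \frac\Lambda2\Big)\|\delta\|^2 .
\]
We have $\kappa \ge K/13 \ge 15\Lambda^2$, so $\Lambda\kappa + \Lambda/2 + 2\kappa^2/K \le \kappa^2/(4\Lambda)$. Adding the two displays and using \eqref{e:res}, we obtain
\[
  \partial_s\phi + H(y,\nabla\phi,t_0+s) \ge -O(h^2) - O(h)\,\kappa\|\delta\| + \frac{\kappa^2\|\delta\|^2}{4\Lambda} \ge -C_2h^2 .
\]
The last step minimizes a quadratic in $\kappa\|\delta\|$, so $C_2$ does not depend on $\sigma$.

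Given $y$ and $s$, solve $\dot\gamma(\tau) = H_p(\gamma,\nabla\phi(\gamma,\tau),t_0+\tau)$ backwards from $\gamma(s) = y$. This is possible because the right side is Lipschitz in $\gamma$. Along this path, $L = \ang{\nabla\phi,\dot\gamma} - H(\gamma,\nabla\phi,t_0+\tau)$, and hence $\frac{d}{d\tau}\phi(\gamma(\tau),\tau) \ge L - C_2h^2$. Integrating gives
\[
  \phi(y,s) \ge \phi(\gamma(0),0) + \int_0^s L\,d\tau - 3C_2h^2 \ge \LO_{t_0,t_0+s}\,\phi(\cdot,0)(y) - 3C_2h^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:shadow}]
Let $\Delta x = x^*-x$ and $\Delta p = p^*-p$, and let a star on $H$ denote evaluation along $\omega^*$. Since $\nabla H$ is Lipschitz, \eqref{e:res} and Gronwall's inequality give $\|\Delta x\| + \|\Delta p\| = O(h)$ on $[0,3]$. Let $e = a^* - a - \ang{p,\Delta x}$. By \eqref{e:res},
\[
  \dot e = \ang{\Delta p,H_p^*} - H^* + H + \ang{H_x,\Delta x} + O(h^2).
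\]
Now $H^* = H + \ang{H_x,\Delta x} + \ang{H_p,\Delta p} + O(h^2)$ and $H_p^* = H_p + O(h)$. So $\dot e = O(h^2)$, which proves (i).

For (ii), fix $s$ and let $s'$ vary over $|s'-s| \le h$. The position and momentum of the ray change by $O(h)$, so the value of $H$ on the ray is $O(h)$. By \eqref{e:res}, the derivative of $\phi^0_{\omega(s')}(x^*(s))$ with respect to $s'$ is
\[
  \dot a - \ang{p,\dot x} + \ang{\dot p,\,x^*(s)-x} = -H + O(h) = O(h).
\]
So this quantity changes by $O(h^2)$, and (ii) follows from (i).
\end{proof}

\subsection{On the Initial Function}\label{s:init}

\begin{proof}[Proof of Lemma~\ref{l:init}]
By periodicity, every coordinate of a supergradient of $g$ has absolute value at most $\Lambda/2$. For each $q \in h\ZZ^d$ modulo $\ZZ^d$, consider $G(y) = g(y) - K\|y-q\|^2/2$. This function is strongly concave with modulus $K-\Lambda$, and its maximizer $y_q$ is within a constant distance of $q$.

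In fixed dimension, the ellipsoid method maximizes a concave $O(1)$-Lipschitz function over a ball of constant radius, to within $\eta$, using $O(\log(1/\eta))$ oracle calls and operations~\cite{NY83}. We use it to find $x$ with $G(x) \ge G(y_q) - h^2$. By strong concavity, $\|x-y_q\| = O(h)$. We put $\omega = (x,K(x-q),g(x))$ into the cloud. It satisfies
\[
  \phi^K_\omega(y) - g(y) = G(x) - G(y) \qquad\text{for all } y .
\]
Validity follows because $(K-\Lambda)/2 > K/4$:
\[
  \phi^{K/2}_\omega(y) - g(y) \ge -h^2 + \frac{K-\Lambda}{2}\|y-y_q\|^2 - \frac K4\big(\|y-y_q\| + O(h)\big)^2 \ge -O(h^2).
\]

Given any $y$, let $p$ be a supergradient of $g$ at $y$, and let $q$ be the grid point nearest to $y - p/K$. The corresponding function $G$ has the supergradient $p - K(y-q)$ at $y$, whose norm is $O(h)$. By strong concavity, $G(x) \le G(y) + O(h^2)$. So the particle of $q$ serves $y$.
\end{proof}

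\subsection{On Lower Bounds}

We use the usual adversary argument of information-based complexity~\cite{TWW88}. Fix a nonzero smooth function $\psi_0 \ge 0$, compactly supported in the open unit cube of the appropriate dimension, whose derivatives of order at most two are sufficiently small. A \emph{bump} in a cube of side $\eta \le 1$ with corner $q$ is the function $\eta^2\psi_0((\cdot-q)/\eta)$. Its second derivatives are bounded independently of $\eta$, and its average over the cube is $\Omega(\eta^2)$.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
For (i), run the algorithm on $H_0 = \|p\|^2/2$ and $g = 0$, for which $u = 0$. Choose an integer $1/\eta$ with $2N \le T/\eta^{d+1} = O(N)$, and divide $(\RE^d/\ZZ^d)\times[0,T]$ into cubes of side $\eta$. At least half of them have no queried pair $(x,t)$ in their interiors. Let $\psi$ be the sum of the bumps in these cubes.

The Hamiltonian $H_1 = H_0 + \psi(x,t)$ is $2$-admissible and gives the same oracle answers. Its Lagrangian is $\|\xi\|^2/2 - \psi$. Using constant paths, its solution satisfies $u_1(y,T) \le -\int_0^T\psi(y,t)\,dt$. The average of the right side over $y$ is $-\Omega(\eta^2T)$. The algorithm returns the same function for $H_0$ and $H_1$, so its error is $\Omega(\eta^2T)$ for one of them.

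For (ii), run the algorithm on $A_0 = I$ and $Z = \{0\}$. Choose an integer $1/\eta$ with $(D/\eta)^d = O(N)$ such that the shell $D/8 \le \|x\| \le D/4$ contains at least $2N$ grid cubes of side $\eta$. Let $\psi$ be the sum of the bumps in those of these cubes whose interiors contain no query. Then $\int\psi = \Omega(\eta^2D^d)$.

The metric $A_1 = (1+\psi)I$ is $2$-admissible and gives the same answers. For a unit vector $e$, the distance from $0$ to $De/4$ is $D/4$ under $A_0$. Under $A_1$ it is at most
\[
  \int_0^{D/4}\big(1+\psi(re)\big)^{-1/2}\,dr \le \frac D4 - \frac14\int_0^{D/4}\psi(re)\,dr .
\]
In polar coordinates, the average of the last integral over $e$ is $\Omega(D^{1-d}\int\psi) = \Omega(\eta^2D)$. So the error is $\Omega(\eta^2D)$ for one of the two metrics. Substituting the values of $\eta$ gives both claims.
\end{proof}

\end{document}
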